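# Bounding the production rates of $D$-wave charmed mesons in the semileptonic decays of bottom mesons

Claude

*Autonomous unpublished manuscript*

## Abstract

Model estimates of $B_{(s)}$ semileptonic decays to $D$-wave charmed mesons differ by up to two orders of magnitude. We show that in heavy quark effective theory the total strength into charmed states of any given $J^P$ is fixed by the elastic form factors. This holds at every recoil and through order $1/m_{c,b}$. Lorentz-group positivity then gives closed-form limits on the $D$-wave rates, with no wave function as input. For an Isgur–Wise curvature of 1.9 we find $\mathcal B(B\to D_3^*\ell\bar\nu)\lesssim8.6\times10^{-4}$ and $\mathcal B(B_s\to D_{s3}^*\ell\bar\nu)\lesssim7.2\times10^{-4}$, including $1/m_Q$ terms. If narrow resonances saturate the sum rules, the heavy quark limit also gives a lower limit, and with our inputs $2.7\times10^{-4}\le\mathcal B(B\to D_3^*\ell\bar\nu)\le6.6\times10^{-4}$. A kinematically enhanced $1/m_c$ term, fixed by the mass splitting, raises the rate of the $2^-$ partner by a factor of about five.

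## 1 Introduction

The states $D(2750)$, $D^*(2760)$, $D_{s1}^*(2860)$ and $D_{s3}^*(2860)$ found by BaBar and LHCb [1] are natural members of the $1D$ charmed and charmed-strange families. Each family has two doublets, labelled by the spin and parity $j^P$ of the light degrees of freedom. These are $(D_1^*,D_2')$ with $j^P=\frac32^-$ and $(D_2,D_3^*)$ with $j^P=\frac52^-$.

Their semileptonic production has been estimated with QCD sum rules [2,3], the Bethe–Salpeter method [4], and the covariant light-front quark model (LFQM) of Chen, Ke, Liu and Matsuki [5]. For $B\to D_3^*\ell\bar\nu$ these four works give $0.1$, $2.1$, $10$ and $0.72$ in units of $10^{-4}$. Reference [5] also finds the $2D$ spin-3 state to be produced more often than the $1D$ state.

The closest model-independent results extend the sum rules of Bjorken, Voloshin and Uraltsev [6–8]. Le Yaouanc, Oliver and Raynal wrote non-forward sum rules containing all $j^P$, and extracted from them the $D$-wave strengths at zero recoil and infinite mass [9]. They later decomposed the elastic Isgur–Wise (IW) function into representations of the Lorentz group [10]. The $1/m_Q$ current sum rules of Ref. [11] were evaluated on a kinematic boundary where only $P$-waves contribute. Zero-recoil values do not bound a $D$-wave rate, because most of that rate lies near maximal recoil.

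In this work we obtain the following results.

1. Sum rules for each $j^P$, at all recoils, which determine the strength of each $J^P$ through order $1/m_Q$.
2. Closed-form bounds on the recoil dependence of both $D$-wave strengths.
3. Upper limits in the heavy quark limit on the sixteen $D$-wave transitions of Ref. [5], for light leptons. For the $\frac52^-$ doublets we add finite-mass corrections, and for the lowest ones we add conditional lower limits.

We use the non-forward method of Refs. [8,9,11] and the decomposition of Ref. [10]. Our treatment of the $1/m_Q$ currents extends the $P$-wave analysis of Ref. [12] to any spin. Bounding one channel by a positive sum is the idea used for $B\to D^{(*)}$ in Ref. [13].

Section 2 presents the widths, sum rules and bounds. Section 3 gives the branching ratios, Sec. 4 checks the formulas against known heavy quark relations, and Sec. 5 is a summary. The proofs are in Appendices A–D.

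## 2 Sum rules for $D$-wave production

We use tree-level heavy quark effective theory (HQET) and the completeness of the charmed states. Hard-gluon corrections are neglected. They would add $O(\alpha_s)$ terms and a cutoff on the sums [14]. Resonances are treated as narrow, and $\ell=e,\mu$.

### 2.1 Matrix elements

In the rest frame of the charmed hadron, take $v'=(1,\mathbf 0)$ and $v=(\cosh t,0,0,\sinh t)$. We write

$$w=\cosh t,\quad c=\cosh\tfrac t2,\quad s=\sinh\tfrac t2,\quad z=s/c,\quad \epsilon_Q=\frac1{2m_Q}.$$

The light cloud of the $B_{(s)}$ is $|v,\chi\rangle$, where $\chi$ is a two-spinor, and it has energy $\bar\Lambda$. A final cloud $|X,m\rangle$ has spin $j$, parity $(-1)^{l+1}$ with $l=j\pm\frac12$, and energy $\bar\Lambda_X=\bar\Lambda+E_X$. We call all clouds of one $j^P$, including continuum states, a *tower*. Put

$$N=j+\tfrac12,\qquad \bar l=2j-l .$$

Thus $(N,l,\bar l)=(3,2,3)$ for $\frac52^-$ and $(2,2,1)$ for $\frac32^-$.

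A matrix element of $\bar h_{v'}\Gamma h_v$ factorizes into heavy quark spinors and a cloud overlap. That of $\bar h_{v'}\Gamma\, iD^\mu h_v$ defines the cloud momentum $\mathcal P^\mu$ through $iD^\mu\to\bar\Lambda v^\mu-\mathcal P^\mu$. By translation invariance, the residual momentum of the charm quark is $\bar\Lambda_Xv'-\mathcal P$. Inside these matrix elements, the equations of motion give

$$v\cdot\mathcal P=\bar\Lambda,\qquad \mathcal P^0=\bar\Lambda_X. \tag{2.1}$$

With $y=v_f\cdot v$ and $\bar uu=1$, the standard elastic matrix elements [15] read

$$\langle v_f|v\rangle=\xi(y)\,\bar u_fu,\qquad \langle v_f|\mathcal P^\mu|v\rangle=\bar u_f\big[A(y)(v+v_f)^\mu-G(y)\gamma^\mu\big]u . \tag{2.2}$$

Here $\xi$ is the IW function and $G=\bar\Lambda\eta\xi$ is the subleading function usually called $\xi_3$. Equation (2.1) gives $A=(\bar\Lambda\xi+G)/(1+y)$. We also use $L_4=2G-\bar\Lambda\xi$, and any function $\hat A$ with $\hat A'=-A$.

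Each final doublet is described by three functions of $w$:

$$a_X=\langle X,\tfrac12|v,\uparrow\rangle,\qquad L_X=k_Xa_X+\langle X,\tfrac12|\mathcal P_+|v,\downarrow\rangle,\qquad b_X=\frac{\langle X,\frac32|\mathcal P_+|v,\uparrow\rangle}{\sqrt{N^2-1}} . \tag{2.3}$$

Here $\mathcal P_\pm=\mathcal P^x\pm i\mathcal P^y$, the function $b_X$ is absent for $N=1$, and

$$k_X=\frac{\bar\Lambda_X-w\bar\Lambda}{\sinh t},\qquad k_X'=\frac{w\bar\Lambda_X-\bar\Lambda}{\sinh t}.$$

### 2.2 Decay widths

Let $r=m_X/m_B$, $\hat q^2=1+r^2-2rw$ and $\Gamma_0=G_F^2|V_{cb}|^2m_B^5/(192\pi^3)$. For the doublet member with $J=j\pm\frac12$, Appendix A gives

$$\frac{d\Gamma}{dw}=16\,\Gamma_0\,r^3\sinh t\;K_X(r,w), \tag{2.4}$$

$$K_X=\frac{N\pm1}{N}\,\hat q^2\Big(|ca_X+s\delta_1|^2+|sa_X+c\delta_1|^2\Big)+|H_0|^2 . \tag{2.5}$$

The $1/m_Q$ currents enter the transverse part through

$$\delta_1=-\epsilon_bL_X+\epsilon_c\big[k_X'a_X+(\pm N-1)b_X\big]. \tag{2.6}$$

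For natural parity ($1^-$, $3^-$, …), the longitudinal part is

$$H_0=c(1-r)a_X-s(1+r)\delta_0,\qquad \delta_0=-(\epsilon_c+\epsilon_b)L_X-\epsilon_cz(\bar\Lambda_X+\bar\Lambda)a_X . \tag{2.7}$$

For unnatural parity ($2^-$, …), it is

$$H_0=s(1+r)a_X-c(1-r)\delta_0,\qquad \delta_0=(\epsilon_c-\epsilon_b)L_X-\epsilon_cE_Xa_X/z . \tag{2.8}$$

### 2.3 Sum rules at arbitrary recoil

Define the Legendre moments

$$\langle f\rangle_l=\frac12\int_{-1}^1dx\,P_l(x)f(y),\quad y=w^2-(w^2-1)x,\qquad [f]=N\big(c^2\langle f\rangle_l-s^2\langle f\rangle_{\bar l}\big).$$

For every tower and every $w$, we prove in Appendix B that

$$\sum_X|a_X|^2=[\xi], \tag{2.9}$$

$$\sum_X\bar\Lambda_X|a_X|^2=2w[A]-N\big(c^2\langle G\rangle_l+s^2\langle G\rangle_{\bar l}\big), \tag{2.10}$$

$$\sum_Xa_X^*L_X=Nsc\big(\langle L_4\rangle_l-\langle L_4\rangle_{\bar l}\big), \tag{2.11}$$

$$\sum_Xa_X^*b_X=-[\hat A]/\sinh t . \tag{2.12}$$

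Equation (2.9) also follows by projecting the sum rules of Ref. [9] onto partial waves. To our knowledge, Eqs. (2.10)–(2.12) are new. Together, the four equations determine every term of $\sum_XK_X$ at fixed $r$ through first order in $\epsilon_{c,b}$.

The $1/m_Q$ terms of the Lagrangian add no inelastic unknowns to this sum.

- **Charm side.** The kinetic and chromomagnetic operators form a Hermitian perturbation $H_1$ that conserves $J^P$. At first order it multiplies the vector of amplitudes by $1+\theta$, where $\theta_{XY}=\langle X|H_1|Y\rangle/(\bar\Lambda_X-\bar\Lambda_Y)$ is anti-Hermitian. Degenerate levels undergo a unitary rotation. Any sum of products of amplitudes over all states of one $J^P$ is therefore unchanged.
- **Bottom side.** The $B$ meson mixes only with $0^-$ states, all of which have $j^P=\frac12^-$. The corrected cloud is still a normalized $\frac12^-$ state. Equation (2.9) then holds with $\xi$ replaced by the elastic $B\to B$ form factor $\xi_B=\xi+O(\epsilon_b)$ of the current $\bar b\gamma^\mu b$.

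Each $K_X$ is non-negative. Hence any one state $X_0$ of mass $rm_B$ obeys

$$\boxed{\frac{d\Gamma_{X_0}}{dw}\le16\,\Gamma_0\,r^3\sinh t\sum_{X\ \text{with the same}\ J^P}K_X(r,w).} \tag{2.13}$$

Through order $1/m_{c,b}$, the right side depends only on $\xi_B$, $\bar\Lambda$ and $\eta$.

### 2.4 Closed-form bounds

Let $\rho_k=(-1)^k\xi^{(k)}(1)$, so that $\rho_1$ is the slope and $\rho_2$ the curvature. Write $W_{j}=\sum_X|a_X|^2$ for the two $D$-wave towers. In Appendix C we prove that, for all $w\ge1$,

$$\boxed{1-\Big(\frac{2\rho_3}{\rho_2}-\frac72\Big)(w-1)\ \le\ \frac{W_{5/2}(w)}{\frac{16}5\rho_2\,z^4(1-z^2)^2}\ \le\ 1,} \tag{2.14}$$

$$\boxed{W_{3/2}(w)\le\tfrac8{15}(4\rho_2-5\rho_1)\,z^4 .} \tag{2.15}$$

The energy sum rule controls how the strength is shared within a tower. Let $\bar E(w)=\sum E_X|a_X|^2/\sum|a_X|^2$, which is known from Eqs. (2.9) and (2.10). For $\frac52^-$, Appendix D gives

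$$\bar E(1)=\frac{\bar\Lambda}{\rho_2}\Big[\big(1+\eta(1)\big)\big(\rho_1+\tfrac12\big)-\eta'(1)\Big]. \tag{2.16}$$

Suppose the $1D$ doublet has excitation energy $E_1$ and carries a fraction $f$ of the strength, and the rest of the tower lies at or above $E_2>E_1$. Then $\bar E\ge fE_1+(1-f)E_2$, so

$$f(w)\ge\frac{E_2-\bar E(w)}{E_2-E_1}. \tag{2.17}$$

This spectral assumption is used only for the lower limits.

### 2.5 Branching ratios

Put $T=z^2$ and $Z=(1-r)/(1+r)$. Then

$$\sinh t\,dw=\frac{8z^2dz}{(1-T)^3},\qquad \hat q^2=\frac{(1+r)^2(Z^2-T)}{1-T}.$$

Combining Eqs. (2.13) and (2.14) gives, for the $\frac52^-$ doublet,

$$\mathcal B\le\frac{2048}5\,\Gamma_0\tau_B\,r^3(1+r)^2\rho_2\int_0^Z\frac{z^6\,dz}{(1-T)^2}\,\Phi(T), \tag{2.18}$$

$$\Phi_{D_3^*}=\frac43(Z^2-T)\frac{1+T+4d_1T}{1-T}+Z^2+2d_0ZT, \tag{2.19}$$

$$\Phi_{D_2}=\frac23(Z^2-T)\Big[\frac{1+T+4d_1T}{1-T}+6e+\frac{9e^2(1-T^2)}{4T}\Big]+\frac{(T+eZ)^2}T-2d_2ZT . \tag{2.20}$$

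Here $e=\epsilon_cE_{X_0}$. With $\lambda=L_4''(1)/\rho_2$, the coefficients derived in Appendix D are

$$d_0=\epsilon_c\big(2\bar\Lambda+\bar E(1)\big)+(\epsilon_c+\epsilon_b)\lambda,\quad d_1=\epsilon_c\big(\bar\Lambda+\bar E(1)\big)-\epsilon_b\lambda,\quad d_2=(\epsilon_c-\epsilon_b)\lambda . \tag{2.21}$$

The *static* limit means $\epsilon_{c,b}=0$ with physical phase space. There $d_i=e=0$, and Eq. (2.18) involves no further approximation. At finite mass we have simplified Eq. (2.13) in three ways.

- The $d_i$ are threshold values, so they omit terms of relative order $w-1$.
- For $D_3^*$ we drop the $\frac72^-$ tower, which is suppressed by $(w-1)^2$. With the inputs below it amounts to 0.3% at the largest recoil.
- For $D_2$ we neglect $\frac52^-$–$\frac32^-$ mixing, as Ref. [5] does. We keep the $e^2$ terms, which are the only second-order terms enhanced by $1/(w-1)$.

For the $\frac32^-$ doublet in the static limit, Eq. (2.15) replaces $\rho_2$ in Eq. (2.18) by $(4\rho_2-5\rho_1)/[6(1-T)^2]$ under the integral. The kernels are

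$$\Phi_{D_1^*}=\frac12(Z^2-T)\frac{1+T}{1-T}+Z^2,\qquad \Phi_{D_2'}=\frac32(Z^2-T)\frac{1+T}{1-T}+T. \tag{2.22}$$

## 3 Numerical results

### 3.1 Inputs

The global fit of Ref. [16] gives $\rho_1=1.15\,[0.98,1.30]$, $\rho_2=2.02\,[1.64,2.43]$ and $\rho_3=3.90\,[3.04,4.90]$. It finds no significant $SU(3)$ breaking, with $\rho_2=2.01\,[1.46,2.68]$ for $B_s$.

As a reference for both mesons we use $\xi=[2/(1+w)]^{2.3}$, which has $(\rho_1,\rho_2,\rho_3)=(1.15,\,1.90,\,4.08)$. We identify $\xi_B$ with this function, which leaves an $O(1/m_Q)$ uncertainty in the input $\rho_2$. At fixed $d_i$, the $\frac52^-$ upper limits are proportional to $\rho_2$.

We take $\bar\Lambda=0.7$ GeV, $m_c=1.3$ GeV, $m_b=4.6$ GeV and a constant $\eta=1/3$, the QCD sum rule value without radiative corrections [17]. Then

$$\bar E(1)=0.81\ \text{GeV},\qquad (d_0,d_1,d_2)=(0.74,\ 0.61,\ -0.06).$$

Using $\bar\Lambda=0.5$ GeV with the fitted $\eta=0.64$ of Ref. [16] changes the $D_3^*$ upper limit by about 1%.

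The other inputs are $|V_{cb}|=0.041$, $m_{B,B_s}=5.28,\,5.37$ GeV and $\tau_{B^-,B_s}=1.638,\,1.52$ ps. The $1D$ masses are 2.76 and 2.86 GeV, and the $2D$ masses are 3.13 and 3.25 GeV [5]. Measured from the spin-averaged ground states, $(E_1,E_2)=(0.79,1.16)$ GeV for $D$ and $(0.78,1.17)$ GeV for $D_s$. This gives $e=0.30$ for $1D$ and $e=0.45$ for $2D$.

### 3.2 Upper limits

The integrals are summed as power series in $Z^2<0.1$. Intermediate values are listed in Appendix D.

**Table 1.** Upper limits and earlier estimates, in units of $10^{-4}$. The last two columns are quoted from the compilation in Ref. [5].

| Mode | Static limit | Finite-mass limit | LFQM [5] | Bethe–Salpeter [4] | QCD sum rules [3] |
|---|---|---|---|---|---|
| $B\to D_1^*$ | 1.1 | – | 0.66 | – | 0.06 |
| $B\to D_2'$ | 1.1 | – | 0.012 | 4.1 | 0.06 |
| $B\to D_2$ | 4.7 | 25 | 5.4 | 11 | 1.5 |
| $B\to D_3^*$ | 6.6 | 8.6 | 0.72 | 10 | 2.1 |
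| $B_s\to D_{s1}^*$ | 0.88 | – | 2.0 | – | 0.003 |
| $B_s\to D_{s2}'$ | 0.90 | – | 0.11 | 5.2 | 0.003 |
| $B_s\to D_{s2}$ | 3.9 | 21 | 5.1 | 17 | 1.0 |
| $B_s\to D_{s3}^*$ | 5.5 | 7.2 | 1.1 | 15 | 3.5 |
| $B\to 2D_1^*$ | 0.24 | – | 0.79 | – | – |
| $B\to 2D_2'$ | 0.24 | – | 0.088 | – | – |
| $B\to 2D_2$ | 1.1 | 13 | 0.86 | – | – |
| $B\to 2D_3^*$ | 1.6 | 2.0 | 1.6 | – | – |
| $B_s\to 2D_{s1}^*$ | 0.18 | – | 0.64 | – | – |
| $B_s\to 2D_{s2}'$ | 0.18 | – | 0.099 | – | – |
| $B_s\to 2D_{s2}$ | 0.86 | 11 | 0.70 | – | – |
| $B_s\to 2D_{s3}^*$ | 1.2 | 1.5 | 0.90 | – | – |

The $3^-$ channels are the cleanest, with first-order corrections of 25–30%. The Bethe–Salpeter value for $B_s\to D_{s3}^*$ is twice the limit. It would require $\rho_2\gtrsim4$, well outside the fitted range. The corresponding $B\to D_3^*$ value requires $\rho_2\gtrsim2.2$ even if that one state saturates the bound.

The $\frac32^-$ entries hold only in the static limit. At finite $m_c$ the $D_1^*$ mixes with $S$-wave states, whose amplitudes are much larger. Model values above these entries therefore signal finite-mass effects and are not excluded.

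### 3.3 Lower limits

We now assume that narrow resonances saturate the $\frac52^-$ tower, so that Eq. (2.17) applies. For the reference inputs, Eq. (2.10) gives $\bar E=0.812$, $0.816$ and $0.819$ GeV at $w=1$, $1.17$ and $1.22$. The last point is the end of the phase space. These values give $f\gtrsim0.9$.

To allow for input errors we assume only $\bar E(w)\le0.97$ GeV, which gives $f\ge\frac12$. For the reference shape, this covers $\bar\Lambda\le0.73$ GeV with any constant $\eta\le\frac12$. The left side of Eq. (2.14) exceeds 0.82 over the phase space. The static rates are therefore at least 0.41 times their upper limits:

$$\begin{aligned}2.7&\le10^4\,\mathcal B(B\to D_3^*\ell\bar\nu)\le6.6, &\qquad 1.9&\le10^4\,\mathcal B(B\to D_2\ell\bar\nu)\le4.7,\\ 2.2&\le10^4\,\mathcal B(B_s\to D_{s3}^*\ell\bar\nu)\le5.5, & 1.6&\le10^4\,\mathcal B(B_s\to D_{s2}\ell\bar\nu)\le3.9.\end{aligned} \tag{3.1}$$

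The $2D$ doublet carries at most half of the strength, so

$$\frac{\mathcal B(B\to2D_3^*\ell\bar\nu)}{\mathcal B(B\to D_3^*\ell\bar\nu)}\le0.3. \tag{3.2}$$

The LFQM gives 2.3 for this ratio, and its $B\to D_3^*$ rate lies almost a factor of four below the window. The estimate of Ref. [2] is lower still. Under the stated assumptions, these values would require very large violations of heavy quark symmetry.

## 4 Relations in the heavy quark limit

The formulas of Sec. 2 hold for all $j^P$, so they can be checked against known results.

**Ground state.** Setting $a=c\xi$, $L=sL_4$ and $E=0$ in Eqs. (2.6)–(2.8) gives $h_-=(\epsilon_c-\epsilon_b)L_4$ and $h_V=\xi+\epsilon_c\bar\Lambda\xi-\epsilon_bL_4$. These are the standard current corrections [15].

**$P$-waves.** For the $1^+$ member of the $\frac32^+$ doublet, Eq. (2.8) gives $|f_{V_1}(1)|=4\sqrt2\,\epsilon_cE\,|\tau_{3/2}(1)|$, as in Ref. [12]. As $w\to1$, Eqs. (2.9) and (2.10) give

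$$\sum E|\tau_{3/2}|^2=\tfrac16\bar\Lambda(1+\eta),\qquad \sum E|\tau_{1/2}|^2=\tfrac16\bar\Lambda(1-2\eta).$$

These contain the Voloshin sum rule [7]. They also give the tree-level restriction $\eta(1)\le\frac12$ used in Sec. 3.3.

**$D$-waves at zero recoil.** In the normalization of Ref. [9], Eq. (2.9) reduces to $\sum|\tau^{(2)}_{5/2}(1)|^2=\rho_2/2$ and $\sum|\tau^{(2)}_{3/2}(1)|^2=\frac45\rho_2-\rho_1$. Both agree with that reference.

**Sharpness.** For $\xi=[2/(1+w)]^{3/2}$ one has $\rho_3=\frac74\rho_2$ and $4\rho_2=5\rho_1$. Equations (2.14) and (2.15) then become equalities at every $w$.

For our reference function at $w=1.2$, the bounds are $W_{5/2}\le0.042$ and $W_{3/2}\le0.0082$. The Bjorken sum rule alone gives $W_j\le1-c^2\xi^2=0.29$, which is weaker by factors of 7 and 35.

**Ordering within the doublet.** At saturation, $\Gamma(D_3^*)/\Gamma(D_2)$ is 1.4 in the static limit and 0.35 at finite mass. The reversal comes from the $e$ terms in Eq. (2.20), which depend only on $m_c$ and the mass splitting. The same mechanism enhances the $D_1(2420)$ [12]. It offers an explanation of why the infinite-mass calculation [3] favors $D_3^*$ while the finite-mass calculations [4,5] favor $D_2$.

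## 5 Summary

We have expressed the semileptonic strength of each charmed $J^P$ channel in terms of elastic form factors, at all recoils and through order $1/m_Q$. The resulting upper limits on $D$-wave production use no model for the excited mesons. With resonance saturation and the stated inputs, the static $B\to D_3^*$ rate is confined within a factor of 2.5, whereas earlier estimates span a factor of 100. The $D_2$ and $D_{s2}$ modes can reach the $10^{-3}$ level, which makes them attractive targets for LHCb and Belle II.

The lower limits are conditional and static, and the $\frac32^-$ numbers are static. Corrections of order $\alpha_s$ and unenhanced corrections of order $1/m_c^2$ remain to be calculated. A lattice determination of the elastic form factor $\xi_B$ would fix the main input directly.

## Appendix A: Helicity amplitudes and decay widths

We normalize amplitudes by dividing current matrix elements by $2\sqrt{m_Bm_X}$. By Eq. (2.1), the residual three-momenta of the $b$ and $c$ quarks in their respective hadron rest frames are $-(\boldsymbol{\mathcal P}_\perp,k_X)$ and $-(\boldsymbol{\mathcal P}_\perp,k_X')$. Define

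$$R=k_X\sigma_z+Q,\qquad R'=k_X'\sigma_z+Q,\qquad Q=\boldsymbol\sigma_\perp\cdot\boldsymbol{\mathcal P}_\perp .$$

To first order, the heavy quark spinors in the Dirac representation are

$$U_b=\begin{pmatrix}c-\epsilon_bs\,\sigma_zR\\ s\sigma_z-\epsilon_bcR\end{pmatrix}\chi_b,\qquad U_c^\dagger=\chi_c^\dagger\,(1,\,-\epsilon_cR').$$

The currents are then $V^0=\mathcal E[1]$, $A^i=\mathcal E[\sigma^i]$, $A^0=\mathcal O[1]$ and $V^i=\mathcal O[\sigma^i]$, where

$$\mathcal E[\Sigma]=\Sigma(c-\epsilon_bs\,\sigma_zR)-\epsilon_cs\,R'\Sigma\sigma_z,\qquad \mathcal O[\Sigma]=\Sigma(s\sigma_z-\epsilon_bcR)-\epsilon_cc\,R'\Sigma . \tag{A.1}$$

They act on $|B\rangle=(\uparrow|v,\downarrow\rangle\,-\downarrow|v,\uparrow\rangle)/\sqrt2$, where the first arrow is the heavy quark spin. We drop the label $X$.

Let $\varsigma=\pm1$ for $j=l\pm\frac12$. Reflection in the $xz$ plane gives

$$\langle-\tfrac12|v,\downarrow\rangle=\varsigma a,\qquad \langle-\tfrac12|\mathcal P_-|v,\uparrow\rangle=-\varsigma\langle\tfrac12|\mathcal P_+|v,\downarrow\rangle .$$

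**Helicity zero.** The natural- and unnatural-parity states are $\psi_\pm=(\varsigma\uparrow|{-\frac12}\rangle\,\pm\downarrow|\frac12\rangle)/\sqrt2$. They satisfy $\sigma_z\psi_\pm=\psi_\mp$. Using $Q\!\uparrow\,=\,\downarrow\!\mathcal P_+$ and $Q\!\downarrow\,=\,\uparrow\!\mathcal P_-$, projection onto the doublet gives

$$|B\rangle\to a\psi_-,\qquad R|B\rangle\to L\psi_+,$$

$$R'|B\rangle\to[L+(k'-k)a]\psi_+,\qquad R'\sigma_z|B\rangle\to[(k'+k)a-L]\psi_- .$$

Also $k'-k=z(\bar\Lambda_X+\bar\Lambda)$ and $k'+k=E_X/z$. Therefore $(A^z,A^0)$ for natural parity and $(V^0,V^z)$ for unnatural parity both equal

$$(ca+s\delta_0,\ sa+c\delta_0),$$

with $\delta_0$ given by Eq. (2.7) or Eq. (2.8), respectively.

**Helicity one.** Take $\Sigma=(\sigma_x+i\sigma_y)/\sqrt2$, $\phi_1=\,\uparrow|\frac12\rangle$ and $\phi_2=\,\downarrow|\frac32\rangle$. Equation (A.1) gives

$$-\mathcal E|B\rangle\to ca\,\phi_1+s\Delta,\qquad \mathcal O|B\rangle\to sa\,\phi_1+c\Delta,$$

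$$\Delta=(\epsilon_ck'a-\epsilon_bL)\phi_1+\epsilon_c\sqrt{N^2-1}\,b\,\phi_2 .$$

Up to a phase, the state with $J=j\pm\frac12$ is $(\sqrt{N\pm1}\,\phi_1\pm\sqrt{N\mp1}\,\phi_2)/\sqrt{2N}$. Projecting onto it gives

$$\sqrt{\frac{N\pm1}{2N}}\;(ca+s\delta_1,\ sa+c\delta_1),$$

with $\delta_1$ as in Eq. (2.6). The two transverse $V-A$ amplitudes $h_{\pm1}$ are the sum and difference of these entries.

Finally, $q=m_B(w-r,0,0,\sinh t)$. The longitudinal amplitude obeys $\sqrt{\hat q^2}\,h_0=(w-r)J^z-\sinh t\,J^0=\pm H_0$. Inserting these into the standard width $d\Gamma/dw=16\Gamma_0r^3\sinh t\,\hat q^2\sum_i|h_i|^2$ proves Eqs. (2.4) and (2.5).

## Appendix B: Proof of the sum rules

Let $v_{\mathbf n}=(w,\mathbf n\sinh t)$, with $x=n_z$ and $n_+=n_x+in_y$. Let $S_m^{(l)}=\sqrt{4\pi/N}\,\Omega_{jlm}(\mathbf n)$ be the spinor harmonics, with phases chosen so that $S_m^{(\bar l)}=\boldsymbol\sigma\cdot\mathbf n\,S_m^{(l)}$. The components we need are

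$$S_{1/2}^{(l)\dagger}\!\uparrow\,=P_l,\qquad n_+S_{1/2}^{(l)\dagger}\!\downarrow\,=P_{\bar l}-xP_l,\qquad n_+S_{3/2}^{(l)\dagger}\!\uparrow\,=-\sqrt{N^2-1}\,\frac{(1-x^2)P_l'}{l(l+1)} . \tag{B.1}$$

Rotations and parity imply $\langle X,m|v_{\mathbf n},\chi\rangle=a_XS_m^{(l)\dagger}\chi$.

For $O=1$ or $\mathcal P^\mu$, write the elastic matrix element as $\langle v_{\mathbf n},\chi'|O|v,\chi\rangle=\chi'^\dagger M_O\chi$. Insert a complete set of clouds at rest. Orthogonality of the harmonics then isolates one tower:

$$\sum_Xa_X^*\langle X,m|O|v,\chi\rangle=N\int\frac{d\mathbf n}{4\pi}\,S_m^{(l)\dagger}M_O\,\chi . \tag{B.2}$$

Put $M_\mp=c^2\mp s^2(\boldsymbol\sigma\cdot\mathbf n)\sigma_z$ and $\sigma_+=\sigma_x+i\sigma_y$. Equation (2.2) gives

$$M_1=\xi M_-,\qquad M_{\mathcal P^0}=2wAM_--GM_+,$$

$$M_{\mathcal P_+}=A\sinh t\;n_+M_--Gsc\,\big(\sigma_+\sigma_z+\boldsymbol\sigma\cdot\mathbf n\,\sigma_+\big).$$

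**Equations (2.9) and (2.10).** Take $m=\frac12$ and $\chi=\,\uparrow$ in Eq. (B.2), with $O=1$ and $O=\mathcal P^0$.

**Equation (2.11).** Taking $m=\frac12$, $\chi=\,\downarrow$ and $O=\mathcal P_+$ gives

$$\sum_Xa_X^*\langle X,\tfrac12|\mathcal P_+|v,\downarrow\rangle=N\sinh t\,\Big\{\big\langle G+(s^2-c^2x)A\big\rangle_l-\big\langle G-(c^2-s^2x)A\big\rangle_{\bar l}\Big\}.$$

Equations (2.9) and (2.10), with $\bar\Lambda\xi=(1+y)A-G$, give

$$\sum_Xk_X|a_X|^2=N\sinh t\,\Big\{\big\langle\tfrac12G-wc^2(1-x)A\big\rangle_l-\big\langle\tfrac12G-ws^2(1-x)A\big\rangle_{\bar l}\Big\}.$$

In the sum of these two lines, the argument of each moment is $\frac12[3G-(1+y)A]=\frac12L_4$. This proves Eq. (2.11).

**Equation (2.12).** Take $m=\frac32$, $\chi=\,\uparrow$ and $O=\mathcal P_+$. The $G$ term vanishes because $\sigma_+\!\uparrow\,=0$. Since $d\hat A/dx=A\sinh^2t$, integration by parts and Legendre's equation give

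$$\frac12\int_{-1}^1dx\,A\,\frac{(1-x^2)P_l'}{l(l+1)}=\frac{\langle\hat A\rangle_l}{\sinh^2t}.$$

With Eq. (B.1), this proves Eq. (2.12). The integration constant in $\hat A$ drops out because $l,\bar l\ge1$.

## Appendix C: Proof of the closed-form bounds

We use the following result of Ref. [10]. An IW function obeying the completeness sum rules has the form $\xi=\int d\nu(p)\,\xi_p$, where $\nu$ is a probability measure on real $p$ and

$$\xi_p=\frac{s\cos pt+2pc\sin pt}{(1+4p^2)\,sc^3}=F\big(\tfrac32+ip,\tfrac32-ip;\tfrac32;-s^2\big). \tag{C.1}$$

Here $F={}_2F_1$. The function $\xi_p$ is the overlap in a principal-series representation of the Lorentz group with lowest spin $\frac12$. Its derivatives at $w=1$ are

$$\rho_1(p)=\frac{p^2+\frac94}3,\qquad \rho_2(p)=\frac{p^2+\frac{25}4}5\,\rho_1(p),\qquad \rho_3(p)=\frac{p^2+\frac{49}4}7\,\rho_2(p). \tag{C.2}$$

Equation (2.9) is linear in $\xi$, so we first evaluate it for $\xi_p$.

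This representation acts on two-spinor functions on the sphere, where each $(j,l)$ occurs exactly once. Each tower therefore has a single term. Repeating Eq. (B.2) with two different rapidities gives

$$a(t_f)^*a(t)=N\big(c_fc\,\langle\xi_p\rangle_l-s_fs\,\langle\xi_p\rangle_{\bar l}\big)\equiv C(t_f,t),$$

where now $y=w_fw-x\sinh t_f\sinh t$. It follows that $|a(t)|^2=C(t_f,t)^2/C(t_f,t_f)$.

As $t_f\to0$, Taylor expansion in $x$ gives

$$C_{5/2}\simeq\tfrac45t_f^2s^2c^3\,\xi_p''(w),\qquad C_{3/2}\simeq\tfrac2{15}t_f^2s^2c\,\big[4c^2\xi_p''(w)+5\xi_p'(w)\big].$$

Differentiating Eq. (C.1) and applying Euler's transformation gives

$$\xi_p'=-\rho_1(p)\,c^{-5}F(ip,-ip;\tfrac52;-s^2),\qquad \xi_p''=\rho_2(p)\,c^{-7}F(ip,-ip;\tfrac72;-s^2).$$

We also have $4c^2\xi_p''+5\xi_p'=4c^{-3}(c^5\xi_p')'$ and $4\rho_2(p)-5\rho_1(p)=\frac45p^2\rho_1(p)\ge0$. Integrating over $\nu$, with $p=0$ covered by continuity, we obtain

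$$W_{5/2}=\frac{16}5z^4(1-z^2)^2\int d\nu\;\rho_2(p)\,F(ip,-ip;\tfrac72;-s^2)^2, \tag{C.3}$$

$$W_{3/2}=\frac8{15}z^4\int d\nu\;\big[4\rho_2(p)-5\rho_1(p)\big]\,F(1+ip,1-ip;\tfrac72;-s^2)^2 . \tag{C.4}$$

By Bateman's integral, $F(\alpha,\beta;\frac72;-s^2)$ is the average of $F(\alpha,\beta;\gamma;-Us^2)$ over $U\in[0,1]$ with the beta distribution of parameters $(\gamma,\frac72-\gamma)$. Define $\tau$ by $\sinh^2(\tau/2)=Us^2$. Then

$$F(ip,-ip;\tfrac12;-Us^2)=\cos p\tau,\qquad F(1+ip,1-ip;\tfrac32;-Us^2)=\frac{\sin p\tau}{p\sinh\tau}.$$

Both have modulus at most one, and so do their averages. This proves the upper bounds in Eqs. (2.14) and (2.15).

For the lower bound, note that $\cos p\tau\ge1-\frac12p^2\tau^2\ge1-2p^2Us^2$. For $\gamma=\frac12$ the mean of $U$ is $\frac17$. The function in Eq. (C.3) therefore obeys

$$F^2\ge2F-1\ge1-\tfrac47p^2s^2 .$$

Equation (C.2) gives $\int d\nu\,p^2\rho_2(p)=7\rho_3-\frac{49}4\rho_2$. With $2s^2=w-1$, this completes the proof of Eq. (2.14).

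## Appendix D: Finite-mass coefficients and integrals

Consider the $\frac52^-$ tower and put $u=w^2-1$. Rodrigues' formula gives

$$\langle f\rangle_l=\frac{(-u)^lf^{(l)}(1)}{(2l+1)!!}+O(u^{l+1}).$$

Equations (2.9)–(2.11) then yield, at leading order,

$$W_{5/2}\simeq\tfrac15\rho_2u^2,\qquad \sum E_X|a_X|^2\simeq3u\langle xA\rangle_2\simeq-\tfrac25u^2A'(1),\qquad \sum a_X^*L_X\simeq z\lambda W_{5/2}.$$

The first two relations give Eq. (2.16).

Next, Eq. (2.12) gives

$$\sinh t\sum a_X^*(k_X'a_X+2b_X)=(w-1)\sum\bar\Lambda_X|a_X|^2+\sum E_X|a_X|^2-2[\hat A].$$

Here $\sum E_X|a_X|^2=3c^2u\langle xA\rangle_2+O(u^4)$, and $u\langle xA\rangle_2-2\langle\hat A\rangle_2=u\langle A\rangle_3$. The last two terms therefore cancel up to $O(u^4)$, and

$$\sum a_X^*(k_X'a_X+2b_X)\simeq z\big(\bar\Lambda+\bar E(1)\big)W_{5/2}.$$

**The $3^-$ state.** These relations give $\sum a_X^*\delta_0\simeq-zd_0W_{5/2}$ and $\sum a_X^*\delta_1\simeq zd_1W_{5/2}$. Equation (2.19) follows.

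**The $2^-$ state.** Equations (2.6) and (2.8) can be written as

$$\delta_0=-\frac{\epsilon_cE_X}z\,a_X+(\epsilon_c-\epsilon_b)L_X,$$

$$\delta_1=\frac{3\epsilon_cE_X}{\sinh t}\,a_X+\epsilon_c\big[3z\bar\Lambda_Xa_X-2(k_X'a_X+2b_X)\big]-\epsilon_bL_X .$$

For a $3^-$ state, the amplitudes of $A^0$ and of the transverse vector current each contain three powers of $\mathbf v$. Hence $L_X$ and $k_X'a_X+2b_X$ are $O(t^3)$ for each $X$, while $a_X=O(t^2)$. Only the first term in each $\delta_i$ is enhanced.

To bound one state $X_0$, replace $E_X$ by $E_{X_0}$ in those first terms for every $X$. The sum still consists of non-negative terms and still contains $K_{X_0}$. The remaining parts of $\delta_0$ and $\delta_1$ have tower averages $zd_2$ and $zd_1$. Dropping unenhanced second-order terms gives Eq. (2.20).

**Moments of the reference function.** For $f=[2/(1+y)]^\alpha$ and $\zeta=u/(1+w^2)$, the binomial series gives

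$$\langle f\rangle_l=\Big(\frac2{1+w^2}\Big)^{\alpha}\frac{(\alpha)_l\,\zeta^l}{(2l+1)!!}\,F\Big(\frac{\alpha+l}2,\frac{\alpha+l+1}2;l+\frac32;\zeta^2\Big).$$

This formula gives the values of $\bar E(w)$ and the $\frac72^-$ fraction quoted in the text.

**Integrals.** Let $\mathcal N=\frac{2048}5\Gamma_0\tau_Br^3(1+r)^2Z^9$, and let $I$ be the integral in Eq. (2.18) divided by $Z^9$. For $\frac32^-$, $I$ includes the extra factor $(1-T)^{-2}$. The limits in Table 1 are $\mathcal N\rho_2I$ for $\frac52^-$ and $\mathcal N(4\rho_2-5\rho_1)I/6$ for $\frac32^-$.

**Table 2.** Intermediate values. Paired entries are static / finite mass.

| | $Z$ | $10^4\mathcal N$ | $I(D_1^*)$ | $I(D_2')$ | $I(D_2)$ | $I(D_3^*)$ |
|---|---|---|---|---|---|---|
| $B\to1D$ | 0.3134 | 15.54 | 0.220 | 0.226 | 0.159 / 0.832 | 0.222 / 0.291 |
| $B_s\to1D$ | 0.3050 | 13.14 | 0.216 | 0.222 | 0.157 / 0.850 | 0.220 / 0.286 |
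| $B\to2D$ | 0.2556 | 3.96 | 0.197 | 0.200 | 0.149 / 1.744 | 0.209 / 0.261 |
| $B_s\to2D$ | 0.2459 | 3.05 | 0.194 | 0.197 | 0.148 / 1.830 | 0.207 / 0.256 |
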